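\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Divisors computing MLDs for surfaces]{A short proof of the boundedness of divisors computing minimal log discrepancies for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Luo proved that the minimal log discrepancy of an lc surface germ $(X\ni x,B)$ with coefficients in a DCC set $\Gamma$ is computed by a divisor $E$ with $a(E,X,0)$ bounded in terms of $\Gamma$ alone. We give a short proof, in every characteristic, which follows one intersection number through a sequence of point blow-ups. It uses neither the classification of surface singularities nor any ACC theorem. It also gives the explicit bound $a(E,X,0)\le \gamma^{-2}+4\gamma^{-1}$, where $\gamma\in(0,1]$ is such that no finite sum of coefficients lies in $(1,1+\gamma)$. The leading term is optimal.
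\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is algebraically closed, and its characteristic is unrestricted.

As an approach to Shokurov's conjecture that minimal log discrepancies (MLDs) satisfy the ascending chain condition (ACC), Musta\c{t}\u{a} and Nakamura studied the following boundedness conjecture \cite[Conjecture 1.1]{MN18}. Once a klt germ $X\ni x$ and a finite set of coefficients are fixed, $\mld(X\ni x,B)$ should be computed by a divisor $E$ with bounded $a(E,X,0)$. They proved this for surfaces in characteristic zero. Alexeev had earlier obtained such a bound for smooth surfaces and coefficients satisfying the descending chain condition (DCC); see \cite[Lemma 3.7]{Ale93} and \cite[Theorem B.1]{CH21}. Ishii \cite{Ish21} treated smooth surfaces in all characteristics.

Han and Luo showed that in dimension two the bound can be chosen independently of the germ. The purpose of this note is to give a simple proof of their theorem.

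\begin{thm}[{\cite[Theorem 1.2]{HL22}}]\label{thm: dcc}
For every DCC set $\Gamma\subseteq[0,1]$ there is an integer $N=N(\Gamma)$ with the following property.

Every lc surface germ $(X\ni x,B)$ with coefficients in $\Gamma$ admits a prime divisor $E$ over $X\ni x$ with $a(E,X,B)=\mld(X\ni x,B)$ and $a(E,X,0)\le N$.
\end{thm}

The proof in \cite{HL22} has two parts. The first treats smooth germs through the combinatorics of dual graphs. It assumes only that the coefficients $b_j$ of $B$ satisfy the gap condition
\begin{equation}\label{eq: gap}
\sum_j n_jb_j\notin(1,1+\gamma)\qquad\text{for all } n_j\in\Zz_{\ge0},
\end{equation}
and gives a bound exponential in $\gamma^{-2}$ \cite[Theorem 1.3]{HL22}. B.~Chen \cite{Che20} found an optimal bound for smooth germs, of order $\gamma^{-2}$, using Newton polygons and Ishii's reduction to monomial ideals. The second part reduces singular germs to smooth ones. For this one has to control the coefficients of the exceptional curves on the minimal resolution. This is done with the classification of lc surface singularities and the ACC for partial log discrepancies \cite[Theorem 2.2 and Appendix A]{HL22}, and it gives no explicit $N$.

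We prove the following stronger statement directly, for smooth and singular germs at once.

\begin{thm}\label{thm: gap}
Let $0<\gamma\le1$, and let $(X\ni x,B)$ be an lc surface germ whose coefficients satisfy \eqref{eq: gap}. Then $\mld(X\ni x,B)$ is computed by a prime divisor $E$ over $X\ni x$ with
$$a(E,X,0)\le \frac{1}{\gamma^2}+\frac{4}{\gamma}.$$
\end{thm}

Thus the DCC matters only through the number $\gamma$. An example of B.~Chen shows that the term $\gamma^{-2}$ cannot be lowered (Example \ref{ex: sharp}).

For smooth germs, Han and Luo also bound $a(E,X,0)$ for \emph{all} divisors computing the MLD, provided that no sum of coefficients equals $1$ \cite[Theorem 1.4]{HL22}. When the MLD is positive, such a bound follows formally from Theorem \ref{thm: gap}, uniformly over all germs.

\begin{cor}\label{cor: all}
In Theorem \ref{thm: gap}, assume in addition that $\mld(X\ni x,B)>0$ and that $\sum_jn_jb_j\ne1$ for all $n_j\in\Zz_{\ge0}$. Then the bound holds for every divisor computing $\mld(X\ni x,B)$.
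\end{cor}

Several ingredients of our argument come from earlier work. Studying the sequence of blow-ups that leads to $E$ goes back to \cite{Ale93,MN18}. The use of inversion of adjunction at a point lying on a single exceptional curve is taken from Kawakita \cite{Kaw17}; see also Liu--Xie \cite[\S3]{LX23}. Condition \eqref{eq: gap}, and its use in counting such points, are due to Han and Luo \cite[proof of Lemma 4.2]{HL22}. The ingredient we add is the identity \eqref{eq: key}. Together with Lemma \ref{lem: minimal}, it replaces both the analysis of dual graphs and the reduction to smooth germs. No result of these papers is assumed: we rely only on the standard facts about surfaces recalled in Section \ref{sec: prelim}.

\medskip

\textit{Structure of the paper.} Section \ref{sec: sketch} explains the idea, and Section \ref{sec: prelim} contains the notation and three short lemmas. Theorems \ref{thm: gap} and \ref{thm: dcc} are proved in Section \ref{sec: proof}, and Corollary \ref{cor: all} in Section \ref{sec: all}.

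\section{Sketch of the proof}\label{sec: sketch}

Choose a divisor $E$ computing the MLD that is reached from the minimal resolution $X_0$ by as few blow-ups $X_n\to\cdots\to X_0$ as possible. Let $B_i$ be the strict transform of $B$ on $X_i$, and let $m_i$ be its multiplicity at the center $x_i$ of $E$. We consider
$$W_i=\sum_F a(F,X,0)\,(B_i\cdot F),$$
where $F$ runs over the curves on $X_i$ that are exceptional over $X$ and meet the fiber over $x_0$.

Negative definiteness gives $W_0\le2$, whatever the singularity is. Blowing up a point on two exceptional curves does not change $W_i$, so these blow-ups never need to be counted. Blowing up a point on one exceptional curve adds $m_i$, and the gap condition shows that this can happen only for $i\le1/\gamma$. The outcome is $W_n\le 4+1/\gamma$. On the other hand, $B_n$ meets $E$, so $W_n\ge\gamma\, a(E,X,0)$.

The gap condition is applied only to the numbers $m_i$, which are sums of coefficients of $B$ itself. For this reason we need no arithmetic information about the coefficients of the exceptional curves on $X_0$.

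\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98}, except that $a(E,X,B)$ denotes the \emph{log} discrepancy.

\subsection{Arithmetic of sets}

\begin{lem}[{cf. \cite[Lemmas 3.2 and 3.5]{HL22}}]\label{lem: sets}
Let $\Gamma\subseteq[0,1]$, and let $\Sigma$ be the set of finite sums of elements of $\Gamma$, with repetitions allowed.
\begin{enumerate}
\item If $\Gamma$ satisfies the DCC, then $\Sigma\cap(1,1+\gamma)=\emptyset$ for some $\gamma\in(0,1]$.
\item If $\Sigma\cap(1,1+\gamma)=\emptyset$, then every nonzero $b\in\Gamma$ is at least $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nonzero elements of $\Gamma$ are bounded away from $0$, so the sums lying in $(1,2]$ have a bounded number of nonzero terms. A sum of finitely many DCC sets is a DCC set. Hence $\Sigma\cap(1,2]$ is empty or has a least element.

(2) The first multiple of $b$ that exceeds $1$ lies in $\Sigma\cap(1,1+b]$.
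\end{proof}

\subsection{Singularities of pairs}

An \emph{lc surface germ} $(X\ni x,B)$ consists of a normal surface $X$, a closed point $x$, and an $\Rr$-divisor $B\ge0$ such that $(X,B)$ is lc near $x$. We shrink $X$ so that $X\setminus\{x\}$ is smooth and every component of $B$ contains $x$. A prime divisor over $X$ is \emph{over $X\ni x$} if its center is $x$. For such a divisor $F$ we write
$$a(F):=a(F,X,B),\qquad A(F):=a(F,X,0).$$
Resolutions and log resolutions exist in every characteristic \cite{Lip78}. In particular $a(F)$ attains a least value, denoted by $\mld(X\ni x,B)$, and a divisor attaining it is said to \emph{compute} the MLD.

The exceptional curves of a resolution have a negative definite intersection matrix. Moreover, an exceptional $\Rr$-divisor with nonpositive degree on every exceptional curve is effective \cite[Lemmas 3.40 and 3.41]{KM98}. We take pull-backs, and hence log discrepancies, in Mumford's numerical sense \cite[\S4.1]{KM98}. This agrees with the usual definition for $\Rr$-Cartier divisors, and no Cartier hypothesis will be needed.

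Let $f\colon X_0\to X$ be the minimal resolution, which is the identity if $X$ is smooth, and let $B_0$ be the strict transform of $B$. The pull-back of $B$ to any resolution is effective. Since $K_{X_0}$ is $f$-nef, $f^*K_X-K_{X_0}$ is effective too. Therefore
\begin{equation}\label{eq: basic}
\begin{aligned}
0\le a(F)&\le A(F) &&\text{for every $F$ over $X\ni x$,}\\
A(F)&\le1 &&\text{for every $f$-exceptional curve $F$.}
\end{aligned}
\end{equation}

The next lemma is the only further fact about singular germs that we use. The method is the usual one from \cite[\S4.1]{KM98}; compare also \cite[Lemma 4.1]{LX23}.

\begin{lem}\label{lem: minimal}
Let $(X\ni x,B)$ be an lc surface germ with $X$ singular at $x$. Let $y\in f^{-1}(x)$ be a closed point, and let $Z$ be the sum of the $f$-exceptional curves through $y$. If $a(F)>0$ for all components $F$ of $Z$, then $Z$ has simple normal crossings at $y$, and $B_0\cdot Z\le2$.
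\end{lem}

\begin{proof}
Put $P:=\sum_{F\subseteq Z}a(F)F$. By \eqref{eq: basic},
$$f^*(K_X+B)=K_{X_0}+B_0+Z-P+R,$$
where $R\ge0$ has no component in common with $Z$. Hence
\begin{equation}\label{eq: P}
(K_{X_0}+Z)\cdot F+B_0\cdot F\le P\cdot F\qquad\text{for every component $F$ of $Z$.}
\end{equation}
As $P^2<0$, some component $G$ of $Z$ has $P\cdot G<0$. Then \eqref{eq: P} gives
$$2p_a(G)-2+(Z-G)\cdot G=(K_{X_0}+Z)\cdot G<0.$$
So $G$ is a smooth rational curve and $(Z-G)\cdot G\le1$. All components of $Z$ contain $y$, so either $Z=G$, or $Z=G+G'$ for a single curve $G'$ with $G\cdot G'=1$. In particular, $Z$ has simple normal crossings at $y$.

In these two cases $(K_{X_0}+Z)\cdot Z$ equals $-2$ and $2p_a(G')-2$ respectively, so it is at least $-2$. Also $F\cdot Z\le F^2+1\le0$ for each component $F$, so $P\cdot Z\le0$. Summing \eqref{eq: P} over $F$ gives $B_0\cdot Z\le2$.
\end{proof}

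\subsection{Sequences of blow-ups}

Let $S$ be a smooth surface and $s\in S$ a closed point. Every prime divisor over $S\ni s$ appears as a curve after finitely many successive blow-ups of its center \cite[Lemma 2.45]{KM98}.

Let $\pi\colon S'\to S$ be the blow-up of $s$, with exceptional curve $G$, and denote strict transforms by a prime. Let $D$ be an $\Rr$-divisor on $S$ with $m:=\mult_sD$, and let $F\not\subseteq\Supp D$ be a curve through $s$ that is smooth at $s$. Then, by \cite[V.3]{Har77},
\begin{equation}\label{eq: blowup}
\begin{gathered}
\pi^*(K_S+D)=K_{S'}+D'+(m-1)G,\\
D'\cdot G=m,\qquad (D'\cdot F')_{F'\cap G}=(D\cdot F)_s-m.
\end{gathered}
\end{equation}

The following case of inversion of adjunction is well known. We recall the standard induction (cf. \cite[\S3]{LX23}), which works in every characteristic.

\begin{lem}\label{lem: adjunction}
In this situation, suppose that $D\ge0$ and $(D\cdot F)_s\le1$. Then $a(E,S,F+D)\ge0$ for every prime divisor $E$ over $S\ni s$.
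\end{lem}

\begin{proof}
We use induction on the number of blow-ups needed to reach $E$. We have $0\le m\le(D\cdot F)_s\le1$ and
$$\pi^*(K_S+F+D)=K_{S'}+F'+mG+D'.$$
If $E=G$, its log discrepancy is $1-m\ge0$. Otherwise let $s'\in G$ be the center of $E$. If $s'\in F'$, then $((mG+D')\cdot F')_{s'}=(D\cdot F)_s\le1$, and the induction hypothesis applies to $F'$ and $mG+D'$. If $s'\notin F'$, then $(D'\cdot G)_{s'}\le m\le1$, and the induction hypothesis for $G$ and $D'$ gives
\[a(E,S,F+D)=a(E,S',mG+D')\ge a(E,S',G+D')\ge0.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm: gap} and \ref{thm: dcc}}\label{sec: proof}

\begin{proof}[Proof of Theorem \ref{thm: gap}]
For a divisor $E$ computing the MLD, blow up its center repeatedly, starting from the minimal resolution, until it becomes a curve:
$$X_n\to X_{n-1}\to\cdots\to X_0\xrightarrow{f}X.$$
Choose $E$ so that $n$ is as small as possible. If $n=0$, then $A(E)\le1$ by \eqref{eq: basic}, so assume that $n\ge1$.

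Let $B_i$ be the strict transform of $B$ on $X_i$. For $0\le i<n$, let $x_i\in X_i$ be the center of $E$, let $m_i:=\mult_{x_i}B_i$, and let $F_{i+1}\subset X_{i+1}$ be the exceptional curve over $x_i$. Thus $E=F_n$, and $x_i\in F_i$ for $1\le i<n$. Curves keep their names on later models. The minimality of $n$ gives
\begin{equation}\label{eq: minimal}
a(F)>a(E)\ge0\quad\text{if $F$ is $f$-exceptional or $F\in\{F_1,\dots,F_{n-1}\}$.}
\end{equation}
Each $m_i$ has the form $\sum_jn_jb_j$ with $n_j\in\Zz_{\ge0}$. Since $m_i\le B_i\cdot F_i=m_{i-1}$, the sequence $(m_i)$ is nonincreasing.

Let $Z_0$ be the sum of the $f$-exceptional curves through $x_0$, so $Z_0=0$ if $X$ is smooth. Put $Z_i:=Z_0+F_1+\dots+F_i$ on $X_i$. It contains every curve through $x_i$ that is exceptional over $X$. By \eqref{eq: minimal} and Lemma \ref{lem: minimal}, $Z_0$ has simple normal crossings at $x_0$, and hence so does $Z_i$ at $x_i$. Let $r_i\le2$ be the number of components of $Z_i$ through $x_i$. We have $r_i\ge1$, unless $i=0$ and $X$ is smooth. By \eqref{eq: blowup},
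\begin{align}
A(F_{i+1})&=2-\sum_{F\ni x_i}(1-A(F)),\label{eq: A}\\
a(F_{i+1})&=2-m_i-\sum_{F\ni x_i}(1-a(F)),\label{eq: a}
\end{align}
where the sums run over these $r_i$ components. In particular $A(F_1)\le2$ by \eqref{eq: basic}, so we may assume that $n\ge2$.

\medskip

\noindent\textbf{Step 1.} \textit{We have $m_{n-1}\ge\gamma$.}

For $i=n-1$, the sum in \eqref{eq: a} consists of $1-a(F_{n-1})$ and at most one other term, which is at most $1$. Thus $a(E)\ge a(F_{n-1})-m_{n-1}$, and $m_{n-1}>0$ by \eqref{eq: minimal}. Lemma \ref{lem: sets}(2) now gives $m_{n-1}\ge\gamma$.

\medskip

\noindent\textbf{Step 2.} \textit{Let $k$ be the largest index in $\{1,\dots,n-1\}$ with $r_k=1$, and let $k:=0$ if there is none. Then}
\begin{equation}\label{eq: sum}
m_0\le2\qquad\text{and}\qquad m_0+\dots+m_k\le2+\frac1\gamma.
\end{equation}

Suppose that $k\ge1$ and $m_{k-1}\le1$. Then $(B_k\cdot F_k)_{x_k}\le m_{k-1}\le1$. Near $x_k$, the pull-back of $K_X+B$ is $K_{X_k}+(1-a(F_k))F_k+B_k$. So Lemma \ref{lem: adjunction} gives
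$$a(E)=a(E,X_k,F_k+B_k)+a(F_k)\ord_E(F_k)\ge a(F_k),$$
which contradicts \eqref{eq: minimal}. Hence $m_{k-1}>1$ if $k\ge1$. By \eqref{eq: gap} and monotonicity,
\begin{equation}\label{eq: large}
m_i\ge1+\gamma\qquad\text{for }0\le i<k.
\end{equation}

Next we show by induction on $i$ that
\begin{equation}\label{eq: drop}
a(F_{i+1})\le1-\sum_{j=0}^{i}(m_j-1)\qquad\text{for }0\le i\le k.
\end{equation}
The components $F$ of $Z_0$ have $a(F)\le1$ by \eqref{eq: basic}, so \eqref{eq: a} gives the case $i=0$. For $1\le i\le k$, the induction hypothesis and \eqref{eq: large} show that $a(F_1),\dots,a(F_i)\le1$ as well. All terms of the sum in \eqref{eq: a} are then nonnegative. Keeping only the term of $F_i$ gives $a(F_{i+1})\le a(F_i)-(m_i-1)$, which proves \eqref{eq: drop}.

The left side of \eqref{eq: drop} is nonnegative. Taking $i=0$ gives $m_0\le2$, and taking $i=k$ gives $m_0+\dots+m_k\le k+2$. If $k\ge1$, taking $i=k-1$ and using \eqref{eq: large} gives $k\gamma\le1$. This proves \eqref{eq: sum}.

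\medskip

\noindent\textbf{Step 3.} \textit{We bound $A(E)$.} For $0\le i\le n$, set
$$W_i:=\sum_{F\subseteq Z_i}A(F)\,(B_i\cdot F).$$
By \eqref{eq: blowup}, blowing up $x_i$ lowers $B_i\cdot F$ by $m_i$ for each component $F$ through $x_i$, and leaves it unchanged for the other components. The new curve has $B_{i+1}\cdot F_{i+1}=m_i$. So \eqref{eq: A} gives
\begin{equation}\label{eq: key}
W_{i+1}-W_i=m_i\Big(A(F_{i+1})-\sum_{F\ni x_i}A(F)\Big)=(2-r_i)\,m_i.
\end{equation}

If $X$ is smooth, then $W_1=2m_0\le2+m_0$. If $X$ is singular, then $r_0\ge1$, and $W_0\le B_0\cdot Z_0\le2$ by \eqref{eq: basic} and Lemma \ref{lem: minimal}, so again $W_1\le2+m_0$. The increment \eqref{eq: key} is at most $m_i$ for $1\le i\le k$, and it vanishes for $i>k$. By \eqref{eq: sum},
$$W_n\le2+m_0+\dots+m_k\le4+\frac1\gamma.$$
All terms of $W_n$ are nonnegative, and the term of $E=F_n$ is $A(E)m_{n-1}$. By Step 1,
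\[\gamma\,A(E)\le A(E)\,m_{n-1}\le W_n\le4+\frac1\gamma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dcc}]
Take $\gamma$ as in Lemma \ref{lem: sets}(1). By Theorem \ref{thm: gap}, the integer $N:=\lceil\gamma^{-2}+4\gamma^{-1}\rceil$ has the required property.
\end{proof}

The following example, a version for divisors of one in \cite[\S1]{Che20}, shows that Theorem \ref{thm: gap} is asymptotically sharp.

\begin{ex}\label{ex: sharp}
For an integer $l\ge3$, put $p:=l-1$, $q:=l^2$ and $b:=\frac1p+\frac1q<1$. Let $B:=bC$, where $C\subset\mathbf{A}^2$ is the curve $u^q=v^p$. Since $(p-1)b<1$ and $pb=1+\frac pq$, condition \eqref{eq: gap} holds with $\gamma=\frac pq$.

The pair has a toric log resolution. The toric divisor with coprime positive weights $(\alpha,\beta)$ has log discrepancy $\alpha+\beta-b\min\{q\alpha,p\beta\}$. This is nonnegative, and it vanishes only for $(\alpha,\beta)=(p,q)$. So the MLD at the origin is $0$, and the divisor $E$ with weights $(p,q)$ is the only one computing it. We have $a(E,\mathbf{A}^2,0)=p+q$, and $\gamma^2(p+q)\to1$ as $l\to\infty$.
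\end{ex}

\section{Proof of Corollary \ref{cor: all}}\label{sec: all}

\begin{proof}[Proof of Corollary \ref{cor: all}]
No coefficient of $B$ equals $1$ and the MLD is positive, so $(X,B)$ is klt near $x$. Only finitely many of the sums $\sum_jn_jb_j$ are less than $1$, and all the others are at least $1+\gamma$. Hence, for $t>1$ close to $1$, the germ $(X\ni x,tB)$ is lc and satisfies \eqref{eq: gap} with the same $\gamma$. By Theorem \ref{thm: gap}, its MLD is computed by a divisor $E'$ with $A(E')\le\gamma^{-2}+4\gamma^{-1}$.

Let $E$ be any divisor computing $\mld(X\ni x,B)$. For every $F$ over $X\ni x$ we have $a(F,X,tB)=t\,a(F)-(t-1)A(F)$. So $a(E',X,tB)\le a(E,X,tB)$ implies
$$(t-1)\big(A(E)-A(E')\big)\le t\big(a(E)-a(E')\big)\le0.$$
Thus $A(E)\le A(E')\le\gamma^{-2}+4\gamma^{-1}$.
\end{proof}

\end{document}
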